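\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Self-Locked Flux Lattice and Laughlin Superradiance\\ from Cavity-Mediated Spin-Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a scheme in which cavity-mediated spin-orbit coupling builds a flux lattice with one net flux quantum per cell and an exactly flat Chern band. Such a lattice exists at a single field amplitude. We prove that the gas selects this amplitude by itself over a finite range of cavity detuning, because its energy has a logarithmic cusp there. In the adiabatic limit the locking is exact for fermions, and it is exponentially accurate for repulsive bosons. At half filling the bosons approach a superradiant Laughlin state. The locking bounds include finite laser power and are uniform in the atom number.
\end{abstract}

\maketitle

{\em Introduction}.---Light scattered into an optical cavity can supply the Raman field that ties the spin of an atom to its motion~\cite{Deng14,Dong14,Kroeze19}. Deng {\em et al.}~\cite{Deng14} found numerically that a condensate with such a spin-orbit (SO) coupling can order into a lattice of vortex-antivortex pairs. The synthetic magnetic field of that phase is strong, but its flux cancels in every unit cell. Later work obtained spin textures and supersolids in ring cavities~\cite{ring}, and self-organized Hofstadter bands for fermions in tight-binding lattices~\cite{hof}. Meanwhile, optical flux lattices made of classical beams~\cite{Cooper11} have come very close to Landau levels. The dark-state lattice of Nascimbene and Dalibard~\cite{ND} carries one flux quantum per cell. Sommer and Cooper~\cite{SC} showed that such lattices can have an adiabatic Hamiltonian of Aharonov-Casher form~\cite{AC}, with an exactly flat ideal Chern band. This requires fine tuning. As Burba {\em et al.}~\cite{BBJ} showed, an arbitrarily small imbalance of the beams can preserve that form and yet cancel the net flux and broaden the band.

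Here we show that a gas in a cavity can do the tuning itself. One of the two waves that make up the lattice is replaced by an undriven cavity mode. Fermi pressure, or the repulsion between bosons, then fills the cavity up to the amplitude at which the band is flat, and holds it there. The flat band is that of Refs.~\cite{ND,SC,BBJ}. The new results are its spontaneous formation as the global ground state, the locking mechanism, and the resulting superradiant quantum Hall phases. The closest idea known to us is the interaction-driven skyrmion lattice in rhombohedral graphene~\cite{TLD}, which involves no cavity and no selection of a fine-tuned parameter.

{\em Model}.---We take $N$ atoms in the $xy$ plane, with three long-lived sublevels $|\!\uparrow\rangle$, $|e\rangle$, $|\!\downarrow\rangle$. Each of the two Raman links to $|e\rangle$ is driven by a standing wave along $y$ and by the mode $\hat a$ of a unidirectional ring cavity along $x$. The partner beams run along $z$ and give no recoil in the plane. The standing waves have equal strength and are displaced by a quarter wavelength. A cavity photon is absorbed on one link and emitted on the other, with equal strength $g_0$, as in balanced Raman schemes~\cite{Dimer07}. The coupling is $\hbar\Omega|e\rangle\hat b+{\rm H.c.}$, where
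\begin{align}
\hat b&=\hat f_-\langle\uparrow\!|-\hat f_+\langle\downarrow\!|,\nonumber\\
\hat f_+&=\cos(ky-\pi/4)+\hat a\,e^{ikx}/\sqrt{2n_0},\nonumber\\
\hat f_-&=\cos(ky+\pi/4)+\hat a^\dagger e^{-ikx}/\sqrt{2n_0},
\end{align}
and $n_0=\Omega^2/2g_0^2$. Its cavity part, $\hbar g_0\hat ae^{ikx}(|\!\uparrow\rangle\langle e|-|e\rangle\langle\downarrow\!|)+{\rm H.c.}$, is a spin-1 version of the SO coupling of Ref.~\cite{Dong14}.

For a large detuning $\Delta>0$, eliminating $|e\rangle$ leaves the light shift $V\hat b^\dagger\hat b$ with $V=\hbar\Omega^2/\Delta$. We measure lengths in $1/k$ and energies in $E_L=\hbar^2k^2/2m$, and subtract $E_L$ per atom:
\begin{equation}
\hat H=\sum_j\big(-\nabla_j^2-1+V\hat b_j^\dagger\hat b_j\big)+\sum_{i<j}w_{ij}+\frac{N\delta}{n_0}\hat a^\dagger\hat a .\label{H}
\end{equation}
Here $\delta=\hbar\Delta_cn_0/NE_L$, and $\Delta_c>0$ is the cavity detuning. Cavity loss is neglected. The limit $V=\infty$ means that all atoms are restricted to dark states, $\hat b_j\Psi=0$.

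Fermions are taken to be noninteracting. Bosons have a spin-independent repulsion $w({\bf r})=R^{-2}w_0(|{\bf r}|/R)$ of range $R$. The profile $w_0\ge0$ is bounded and vanishes beyond $1$, and $g=\int w>0$. The unit cell is spanned by $(\pi,\pm\pi)$. The gas lives on a square torus of side $2\pi M$, with $N_c=2M^2$ cells. The filling $\nu=N/N_c$ is at most $1$ for fermions and at most $1/2$ for bosons. For convenience, $M$ is a multiple of $\ell=\lceil\nu^{-1/2}\rceil$.

As in Ref.~\cite{Deng14}, the cavity is put in a coherent state, $\hat a\to\sqrt{n_0}\,\alpha$. The upper and lower coherent-state symbols of Eq.~(\ref{H}) show that this changes the ground-state energy per atom by at most $(V+\delta)/n_0$~\cite{cnumber}. The error vanishes as $N\to\infty$ at fixed $V$, $\delta$ and $\Delta_c$, since then $n_0\propto N$. No mean-field approximation is made for the atoms. A translation along $x$ removes the phase of $\alpha$, so we take $\alpha\ge0$.

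Let $e(\alpha)$ be the atomic ground-state energy per atom. The cavity amplitude $\alpha_*$ is a minimizer of
\begin{equation}
{\cal E}(\alpha)=e(\alpha)+\delta\alpha^2 .
\end{equation}
A minimizer exists, because $e\ge-1$ is continuous for finite $V$ and is an increasing limit of such functions for $V=\infty$. We write
\begin{equation}
\varepsilon=\frac{|1-\alpha|}{1+\alpha},\qquad \Lambda=1+\ln\frac1\varepsilon ,
\end{equation}
and set $(G,U)=(|\ln R|,R^4)$ for bosons and $(G,U)=(1,0)$ for fermions. The positive constants $c$, $C$ may change from line to line and depend only on $\nu$ and $w_0$. The range $R$ is below a constant of the same kind, and $2\le V\le\infty$. We shall prove four statements.

(i) {\em Cusp.} For every system size and every $\alpha\neq1$,
\begin{equation}
e(1)\le CU,\qquad e(\alpha)\ge\frac{c}{G\Lambda}-\frac{C\Lambda}{V\varepsilon^4}.\label{cusp}
\end{equation}

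(ii) {\em Locking.} If $0<\delta\le c/G$, every minimizer obeys
\begin{equation}
\varepsilon_*\le C\exp\Big(-\frac{c}{GU}\Big)+C\Big(\frac{G\ln^2V}{V}\Big)^{1/4}.\label{lock}
\end{equation}
The first term is absent for fermions, and the second for $V=\infty$.

(iii) {\em Fermions.} For $V=\infty$ and in the thermodynamic limit, there is a first-order transition at some $\delta_c>0$. Below it, $\alpha_*=1$ exactly and the flux is one quantum per cell. Above it, the net flux is zero. As $\nu\to0$, $\delta_c$ is asymptotic to half the Fermi energy of the gas in the empty cavity.

(iv) {\em Bosons.} Let $V=\infty$, $\nu=1/2$ and $0<\delta\le c/|\ln R|$. As $R\to0$ at fixed $N$, the distance of any ground state from the two-dimensional space of Laughlin states tends to zero.

{\em Flux lattice}.---We first collect the band properties, which agree with Refs.~\cite{ND,SC,BBJ}. The dark spinor is $F=(f_+,f_-)^T/(1+\alpha)$. It is bounded by $1$, as are its first and second derivatives. Its squared length is
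\begin{align}
\rho&=\varepsilon^2+\tfrac12(1-\varepsilon^2)(1+\cos x\cos y)\nonumber\\
&\ge c\,[\varepsilon^2+{\rm dist}({\bf r},Z)^2],\label{rho}
\end{align}
where $Z=\{\cos x\cos y=-1\}$ has one point per cell.

Put $z=x+iy$ and $D=\partial_x+i\partial_y$. Differentiation gives $Df_\pm=\pm if_\mp^*$, and hence $F^\dagger DF=0$ and $|DF|=|F|$. For a dark state $\psi=\phi F$ this implies $|D\psi|^2=\rho|D\phi|^2+|\psi|^2$. On the torus $\|\nabla\psi\|=\|D\psi\|$, so the energy of the state is
\begin{equation}
t[\psi]\equiv\|\nabla\psi\|^2-\|\psi\|^2=\int\rho\,|D\phi|^2\ge0 .\label{AC}
\end{equation}
The relation $F^\dagger DF=0$ also fixes the synthetic field to be $\frac12\nabla^2\ln\rho$, up to a sign convention.

For $\alpha\ne1$, $\rho$ is positive and periodic. The net flux then vanishes, as in Ref.~\cite{Deng14}, and the only zero mode has constant $\phi$.

For $\alpha=1$, both $F$ and $DF$ vanish at each $\zeta\in Z$. Thus $F=(z-\zeta)v+O(|z-\zeta|^2)$ with $v\neq0$. The field acquires a pure-gauge $2\pi$ delta function at $\zeta$, and its regular part carries one flux quantum per cell. The spinor $F/(z-\zeta)$ is Lipschitz continuous and nonzero near $\zeta$. The zero modes are therefore given by the meromorphic $\phi$ with at most simple poles on $Z$, and there is exactly one for each quasimomentum. They are lowest-Landau-level functions times a common spinor, so they form a flat ideal band with Chern number of modulus one~\cite{SC,Wang21}. The next eigenvalue is positive and continuous on the Brillouin zone, so the band is gapped.

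We can now bound $e(1)$. Dark states are admissible trial states for every $V$. Fermions fit into the flat band, which gives $e(1)\le0$. For bosons we use the Laughlin function with $N_c-2N$ quasiholes at points $\xi_h$,
\begin{align}
\Psi={}&\Theta\Big(\sum_iz_i\Big)\prod_{i<j}\vartheta(z_i-z_j)^2\nonumber\\
&\times\prod_i\frac{\prod_h\vartheta(z_i-\xi_h)}{\prod_{\zeta\in Z}\vartheta(z_i-\zeta)}\,F({\bf r}_i).\label{laughlin}
\end{align}
Here $\vartheta$ is the odd theta function of the torus, and $\Theta$ belongs to the two-dimensional space of theta functions that make $\Psi$ periodic~\cite{HR}. This state lies in the flat band, so only its interaction energy has to be estimated.

Let ${\cal P}(s)$ be its mean number of ordered pairs closer than $s$. Fix all coordinates except ${\bf r}_1$. On the unit disk around ${\bf r}_2$, we have $\Psi=h(z_1)F/(z_1-\zeta)$, with $\zeta$ the point of $Z$ nearest to ${\bf r}_2$. The factor $|F/(z_1-\zeta)|$ lies between two positive constants there, and $h$ is holomorphic with a double zero at $z_2$. Its Taylor terms are orthogonal on disks, whence
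\begin{equation}
{\cal P}(s)\le Cs^6\,{\cal P}(1),\qquad s\le1 .\label{pairs}
\end{equation}
Next, tile the torus with squares of side $\pi/2$ and occupations $n_Q$. At most $9\sum n_Q^2$ ordered pairs are closer than $1$. Divide each square into at most $C/s^2$ squares of diameter below $s$. The Cauchy-Schwarz inequality and Eq.~(\ref{pairs}) give
\begin{equation}
{\cal P}(1)\le Cs^{-2}[{\cal P}(s)+N]\le Cs^4{\cal P}(1)+Cs^{-2}N .
\end{equation}
A small fixed $s$ yields ${\cal P}(1)\le CN$. The interaction energy is then at most $CR^{-2}{\cal P}(R)\le CR^4N$, which is the first half of Eq.~(\ref{cusp}).

{\em Logarithmic cusp}.---For $\alpha\ne1$ the poles of $\phi$ are forbidden, and an atom of low energy must locally occupy the single orbital $F$. To quantify this, divide the torus into boxes $B$ of side $2\pi\ell$ and define the quadratic forms
\begin{equation}
q_B[\psi]=\min_{\kappa\in\mathbb C}\|\psi-\kappa F\|^2_{H^1(B)},\qquad q=\sum_Bq_B ,
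\end{equation}
where $\|\psi\|_{H^1}^2=\|\psi\|^2+\|\nabla\psi\|^2$. We claim that every dark state satisfies
\begin{equation}
q[\psi]\le C\ell^2\Lambda\,t[\psi],\label{key}
\end{equation}
with $C$ an absolute constant.

Let $\chi$ equal $1/\pi$ on the unit disk and zero outside, and let $\phi_s=\chi*\phi$ be the local average of $\phi$. The kernel $K=(1-|z|^2)/2\pi z$, supported on the same disk, obeys $DK=\delta^{(2)}-\chi$. Hence $\phi-\phi_s=K*D\phi$. Define
\begin{equation}
J({\bf r})=\int_{|{\bf r}'-{\bf r}|<1}|D\phi({\bf r}')|\,d{\bf r}' .
\end{equation}
By Eq.~(\ref{rho}), the integral of $1/\rho$ over a unit disk is at most $C\Lambda$. This is the origin of the logarithm. The Cauchy-Schwarz inequality then gives $\|J\|^2\le C\Lambda t$, and so
\begin{equation}
\|\nabla\phi_s\|^2=\|\chi*D\phi\|^2\le C\Lambda t .\label{smooth}
\end{equation}

For the remainder $\psi_r=(\phi-\phi_s)F$ we use $|F({\bf r})|\le|F({\bf r}')|+|{\bf r}-{\bf r}'|$. The last term cancels the singularity of $K$:
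\begin{equation}
|\psi_r|\le|K|*(\sqrt\rho\,|D\phi|)+J/2\pi .
\end{equation}
Since $K$ is integrable, $\|\psi_r\|^2\le C\Lambda t$. The state $\psi_r$ is dark, so Eqs.~(\ref{AC}) and (\ref{smooth}) also give
\begin{equation}
\|\nabla\psi_r\|^2=\|\psi_r\|^2+\int\rho\,|D\phi-D\phi_s|^2\le C\Lambda t .
\end{equation}
In each box, choose $\kappa$ to be the mean of $\phi_s$ and write $\psi-\kappa F=\psi_r+(\phi_s-\kappa)F$. The Poincar\'e inequality bounds the squared $H^1(B)$ norm of the last term by $C\ell^2\int_B|\nabla\phi_s|^2$. Summation over the boxes proves Eq.~(\ref{key}).

For the next two steps we need a standard estimate on a square $B$ of fixed size. If $0\le\omega\le Cs^{-2}$ and $\int_B\omega\le C$, with $s\le1$, then
\begin{equation}
\int_B\omega|\psi|^2\le C(1+|\ln s|)\,\|\psi\|^2_{H^1(B)}.\label{sob}
\end{equation}
It follows from H\"older's inequality and the Sobolev bound $\|\psi\|_{L^{2p}}^2\le Cp\|\psi\|_{H^1}^2$ with $p=1+|\ln s|$.

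Now let $V$ be finite, and let $t_V$ be the one-body form in Eq.~(\ref{H}). Split $\psi=\psi_d+\beta$, where $\psi_d=P\psi$ and $P=FF^\dagger/\rho$. The light shift is at least $V\int\rho|\beta|^2$. We have $P\nabla\beta=-(\nabla P)\beta$ and $(1-P)\nabla\psi_d=(\nabla P)\psi_d$. One integration by parts then gives
\begin{equation}
\langle\nabla\beta,\nabla\psi_d\rangle=-\int\beta^\dagger\big[2\nabla P\cdot\nabla\psi_d+(\nabla^2P)\psi_d\big].
\end{equation}
Since $|\nabla P|^2$ and $|\nabla^2P|$ are at most $C/\rho$, twice the modulus of this term is at most
\begin{align}
&\frac V2\int\rho|\beta|^2+\frac CV\int\Big(\frac{|\nabla\psi_d|^2}{\rho^2}+\frac{|\psi_d|^2}{\rho^3}\Big)\nonumber\\
&\qquad\le\frac V2\int\rho|\beta|^2+\eta\,\|\psi_d\|^2_{H^1}.
\end{align}
Here $\eta=C_1\Lambda/V\varepsilon^4$ with a constant $C_1\ge2$, and we used Eq.~(\ref{sob}) with $\omega=\varepsilon^4/\rho^3$ and $s=\varepsilon$.

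If $\eta>1/2$, the lower bound in Eq.~(\ref{cusp}) follows from $e\ge-1$. Otherwise $V\varepsilon^2\ge4$. With $\|\psi_d\|^2_{H^1}=t[\psi_d]+2\|\psi_d\|^2$ we then obtain
\begin{equation}
t_V[\psi]+2\eta\|\psi\|^2\ge\tfrac12t[\psi_d]+\|\beta\|^2_{H^1}.
\end{equation}
Because $q[\psi]\le2q[\psi_d]+2\|\beta\|_{H^1}^2$, Eq.~(\ref{key}) extends to
\begin{equation}
t_V\ge\gamma q-2\eta,\qquad\gamma=\frac{c}{\ell^2\Lambda}\le1 .\label{onebody}
\end{equation}

It remains to show that many atoms cannot share the orbital $F$ for free. We use the box method familiar from dilute gases~\cite{LY}. Let $e_2$ be the lowest energy of $\gamma(q_1+q_2)+w_{12}$ for two atoms in one box. Let $\Pi$ project onto $u=F/\|F\|_{L^2(B)}$. Then $1-\Pi\le q_B$. Also $\|(1-\Pi)\psi\|_{H^1(B)}^2\le Cq_B[\psi]$, since $\Pi$ is bounded on $H^1(B)$. Any two-body state can be written as
\begin{equation}
\Phi=\lambda\,u\otimes u+\Phi',\quad\Phi'=(1-\Pi_1)\Phi+\Pi_1(1-\Pi_2)\Phi ,
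\end{equation}
and $\|\Phi'\|^2\le(q_1+q_2)[\Phi]$. For fermions $\lambda=0$, so $e_2\ge\gamma$.

For bosons, $w_{12}[u\otimes u]$ tends to $g\int_B|u|^4\ge g/|B|$ as $R\to0$, uniformly in $\alpha$. Applying Eq.~(\ref{sob}) with $\omega=w$ to each part of $\Phi'$ gives $w_{12}[\Phi']\le CG(q_1+q_2)[\Phi]$. Finally, $c|\lambda|^2\le2w_{12}[\Phi]+2w_{12}[\Phi']$. Altogether
\begin{equation}
\|\Phi\|^2\le Cw_{12}[\Phi]+CG(q_1+q_2)[\Phi],
\end{equation}
so $e_2\ge c\gamma/G$.

For $n\ge2$ atoms in a box, we share each $q_i$ among its $n-1$ pairs. The energy is then at least $ne_2/2$, and so it is at least $(n-1)e_2/2$ for every $n\ge0$. The form $q$ does not couple different boxes, and dropping the repulsion between boxes only lowers the energy. There are $M^2/\ell^2\le N/2$ boxes. Equation~(\ref{onebody}) therefore gives $e(\alpha)\ge e_2/4-2\eta$, which completes the proof of (i).

{\em Locked phase}.---The photon energy gained by leaving $\alpha=1$ is linear in $\varepsilon$, whereas the atomic cost is at least of order $1/\Lambda$. Suppose that $\alpha_*\ne1$. From ${\cal E}(\alpha_*)\le{\cal E}(1)$ and $1-\alpha^2\le4\varepsilon$ we get
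\begin{equation}
\frac{c}{G\Lambda_*}\le4\delta\varepsilon_*+CU+\frac{C\Lambda_*}{V\varepsilon_*^4}.\label{balance}
\end{equation}
Since $\varepsilon\Lambda\le1$, the first term on the right is at most a third of the left side when $\delta\le c/12G$. One of the other two terms must then be at least a third of it. If this is $CU$, then $\Lambda_*\ge c/GU$. If it is the last term, then $\varepsilon_*^4\le CG\Lambda_*^2/V$. In that case either $\varepsilon_*<V^{-1/4}$ or $\Lambda_*\le C\ln V$. Each alternative implies Eq.~(\ref{lock}), which proves (ii).

The locked cavity holds close to $n_0\propto N$ photons, whatever the value of $\delta$ in this range. The phase of the field is chosen spontaneously and sets the position of the lattice along $x$.

{\em Fermi gas}.---Let $V=\infty$ and take the thermodynamic limit. Then $e\ge0$ and $e(1)=0$, so $\alpha_*\le1$. The amplitude $\alpha=1$ is the unique minimizer for $\delta<\delta_c$ and is not a minimizer for $\delta>\delta_c$, where
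\begin{equation}
\delta_c=\inf_{0\le\alpha<1}\frac{e(\alpha)}{1-\alpha^2}.\label{dc}
\end{equation}
The bound $e_2\ge\gamma$ gives $e(\alpha)\ge c\nu/\Lambda$ with an absolute constant, so $\delta_c>0$. For $\delta>\delta_c$, a minimizer obeys $\varepsilon_*\Lambda_*\ge c\nu/4\delta$. It therefore stays a finite distance from $1$, and the transition is of first order. At $\nu=1$ the locked gas fills the flat band and is a gapped Chern insulator.

At $\alpha=0$, $\rho=1$ and the gas is free, so $e(0)=\nu/\pi$ is half the Fermi energy. Hence $\delta_c\le e(0)$. To find $\delta_c$ at low filling, let $\alpha$ lie in a compact subset of $[0,1)$. The spectrum then has a single, nondegenerate minimum at $\phi={\rm const}$.

For $\phi=e^{i{\bf p}\cdot{\bf r}}(1+\varphi)$ with periodic $\varphi=O(p)$, we have $|D\phi|=|ip_x-p_y+D\varphi|+O(p^2)$. Here $D\varphi$ is an arbitrary periodic function of zero mean. Minimizing Eq.~(\ref{AC}) gives the dispersion $Sp^2$ with $S^{-1}=\langle\rho\rangle\langle1/\rho\rangle$, where the brackets denote cell averages. Thus $e(\alpha)/e(0)\to S$ uniformly on that subset as $\nu\to0$. With $\mu=2\alpha/(1+\alpha^2)$, averaging over $y$ and applying the Cauchy-Schwarz inequality in $x$ gives
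\begin{align}
S^{-1}&=\big\langle(1-\mu^2\cos^2x)^{-1/2}\big\rangle\le(1-\mu^2)^{-1/4}\nonumber\\
&=\Big(\frac{1+\alpha^2}{1-\alpha^2}\Big)^{1/2}\le\frac1{1-\alpha^2}.
\end{align}
The ratio in Eq.~(\ref{dc}) is therefore at least $e(0)[1-o(1)]$ on the subset. Near $\alpha=1$ it is at least $c\,e(0)/\varepsilon\Lambda$, which exceeds $e(0)$ in a neighborhood independent of $\nu$. Consequently $\delta_c/e(0)\to1$, which proves (iii).

{\em Laughlin phase}.---For bosons at $V=\infty$, superradiance is entirely due to correlations. By Eq.~(\ref{AC}), the Gross-Pitaevskii energy per atom obeys
\begin{equation}
t[\psi]+\frac{gN}2\int|\psi|^4+\delta\alpha^2\ge\frac{gN}{2(2\pi M)^2}+\delta\alpha^2 ,
\end{equation}
with equality for the uniform condensate at $\alpha=0$. That theory thus predicts an empty cavity for all $\delta>0$. Equation~(\ref{lock}) shows instead that $|\alpha_*-1|\le C\exp(-c/R^4|\ln R|)$ for $\delta\le c/|\ln R|$.

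This range of $\delta$ has the optimal order. At $\alpha=0$ the atoms form an ordinary two-dimensional Bose gas, for which $e(0)\le C/|\ln R|$ in the thermodynamic limit~\cite{LY}. Since $\delta\alpha_*^2\le e(0)$, the locking is lost once $\delta$ exceeds a large enough multiple of $1/|\ln R|$.

To prove (iv), we fix $N$ and follow the strategy used for rotating gases~\cite{LS}. By (i) and (ii), a normalized ground state $\Psi_R$ has $e(\alpha_*)\le e(1)+4\delta\varepsilon_*=O(R^4)$. Its one-body and interaction energies are nonnegative, so each is $O(R^4)$. The states are bounded in $H^1$, and any sequence with $R\to0$ has a subsequence converging in $L^2$. The limit $\Psi$ is dark for $\alpha=1$. By weak lower semicontinuity its one-body energy vanishes, so every atom lies in the flat band.

Write $\Psi_R=\phi F({\bf r}_1)$, with the other coordinates and spins as parameters. Let $m(s)=g^{-1}\int_{|{\bf r}|<s}w$. The kernel $K_R=[m(|z|)-|z|^2]/2\pi z$, supported on the unit disk, obeys $DK_R=w/g-\chi$ and $\|K_R\|^2\le C|\ln R|$. Convolving in ${\bf r}_1$ and evaluating at ${\bf r}_2$ gives
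\begin{align}
|(\chi*\phi)({\bf r}_2)|^2\le{}&C\int w_{12}|\phi|^2\,d{\bf r}_1\nonumber\\
&+C|\ln R|\int_{|{\bf r}_1-{\bf r}_2|<1}|D\phi|^2\,d{\bf r}_1 .
\end{align}
We integrate this over $|{\bf r}_2|<1$ and over the remaining atoms. Only $|{\bf r}_1|<2$ contributes, and there $\rho\ge c$. The right side is therefore $O(R^4|\ln R|)$ and tends to zero.

In the limit $\phi$ is holomorphic on that region, so its disk average equals its value at the center. Thus $\Psi$ vanishes at ${\bf r}_1={\bf r}_2$ on an open set, and by analyticity at all coincidences. Bose symmetry makes these zeros at least double. For $N_c=2N$, such functions are exactly the two-dimensional family in Eq.~(\ref{laughlin})~\cite{HR}. This proves (iv).

{\em Conclusions and discussions}.---Cavity-mediated SO coupling is not limited to staggered flux. In the scheme above, the ground state builds a lattice with one flux quantum per cell and a flat ideal Chern band, although the ratio of the two waves is never set from outside. Fermions at unit filling form a superradiant Chern insulator, and bosons at half filling approach a superradiant Laughlin state. A direct signature is a plateau of the photon number at $n_0$ as the cavity detuning is varied.

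The scheme needs more Raman fields than that of Ref.~\cite{Deng14}, and the two links must be balanced. At finite $V$ or $R$ we have shown that $\alpha_*$ is close to $1$, not equal to it. A compensating flux may then remain in spots of radius of order $\varepsilon_*$. We have not evaluated the constants in Eq.~(\ref{lock}). The locking is uniform in $N$, but the identification of the Laughlin state holds at fixed $N$, and no many-body gap for bosons is claimed. Finally, the results concern ground states of a lossless cavity. The heating and the radiation force caused by photon loss, and the preparation of the locked phase across a first-order transition, remain to be studied.

\end{document}
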